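# Sections of complex $\ell_p$ balls via Kluyver's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakimiuk and König proved that for every $2<p<\infty$, the diagonal hyperplane section of the unit ball of $\ell_p^n(\mathbb C)$ is larger than the two-coordinate section once $n$ is large. They also gave explicit dimension thresholds and the limiting volume. We derive all of this, with better thresholds, in about a page from an identity for planar random walks. The same argument gives the sharp dimension-free upper bound for all hyperplane sections. We also give a self-contained proof of their companion theorem on low dimensions, in a larger range.

## 1. Known and new results

Let $2<p<\infty$ and let $B_p^n$ be the unit ball of $\ell_p^n(\mathbb C)$. For a unit vector $a\in\mathbb C^n$ put
$$
A_{n,p}(a)=\frac{\operatorname{vol}_{2n-2}(B_p^n\cap a^\perp)}{\operatorname{vol}_{2n-2}(B_p^{n-1})},\qquad
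a^{(k)}=\frac{e_1+\dots+e_k}{\sqrt k},\qquad
L_p=\frac{2\,\Gamma(1+2/p)^2}{\Gamma(1+4/p)} .
$$

For $p=\infty$, Oleszkiewicz and Pełczyński [OP] showed that $a^{(2)}$ gives the maximal section. This is the complex analogue of Ball's cube slicing theorem [Ba]. For finite $p$, Jakimiuk and König proved the following.

* **[JK, Theorem 1.1].** One has $\lim_n A_{n,p}(a^{(n)})=L_p>2^{1-2/p}=A_{n,p}(a^{(2)})$. Hence $A_{n,p}(a^{(n)})>A_{n,p}(a^{(2)})$ for large $n$. This inequality holds for $n\ge 5p/2$ if $p\ge9$, and for $n\ge p$ if $p\ge140$.
* **[JK, Theorem 1.2].** If $p>10^{56}$ and $n<p/1520$, then $A_{n,p}(a)\le A_{n,p}(a^{(2)})$ for all unit vectors $a$.

To my knowledge, the original proofs are the only ones available. The first uses a negative moment formula in $\mathbb R^4$, a Bessel integral formula, a multivariate Berry–Esseen theorem, and numerical estimates of Bessel and Gamma functions. The second uses the stability theorem for polydisc slicing [GTW], the complex Busemann theorem, and the induction of [ENT].

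We prove the following two theorems, which contain both results.

**Theorem A.** *Let $2<p<\infty$ and $n\ge2$. Then $A_{n,p}(a^{(2)})=2^{1-2/p}$, and*
$$
A_{n,p}(a^{(n)})\ge\frac n{n+1}L_p,\qquad\qquad A_{n,p}(a)<L_p\quad\text{for every unit vector }a. \tag{1}
$$
*In particular $\lim_n A_{n,p}(a^{(n)})=L_p>2^{1-2/p}$, and $A_{n,p}(a^{(n)})>A_{n,p}(a^{(2)})$ for large $n$. The last inequality holds for $n\ge2p$ if $p\ge8$, and for $n\ge p$ if $p\ge18$.*

**Theorem B.** *If $2\le n\le p/750$, then $A_{n,p}(a)\le 2^{1-2/p}$ for every unit vector $a$. Equality holds only for $a^{(2)}$, up to permutations and phases of the coordinates.*

**What is new.** The main contribution is the proof of Theorem A in Sections 2 and 3. It uses no Fourier analysis, Bessel functions or limit theorem. Both bounds in (1) also appear to be new. They show that $\sup_{n,a}A_{n,p}(a)=L_p$ for every $p>2$. The corresponding supremum for real scalars was recently determined by Brazitikos and Eskenazis [BE] by different methods.

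Theorem B is proved separately in Section 4. It removes the hypothesis $p>10^{56}$, and its proof needs no induction and no earlier slicing theorem.

**Sources of ideas.** The density formula (2) is the method of Meyer and Pajor [MP]. Lemma 1 is a form of Kluyver's identity [Kl], also called Rayleigh's theorem; see Bernardi [Be] for random step lengths. The proof of the upper bound in (1) is related to the zero-bias form of Stein's method. It is also close in spirit to the recent elementary proofs of Ball's theorem by Tang and Tkocz [TT1, TT2], who announce a proof of the case $p=\infty$ that avoids the Fourier estimates of [OP].

## 2. Sections as densities

Write $x=2/p$, $L=L_p$ and $A(a)=A_{n,p}(a)$. By the symmetries of $B_p^n$, we may assume $a_1\ge\dots\ge a_n\ge0$. Put
$$
\varphi(z)=e^{-c|z|^p}\quad(z\in\mathbb C),\qquad c=\Gamma(1+x)^{p/2}\le1 .
$$
Polar integration gives $\int\varphi=\pi$ and $\int|z|^2\varphi=\pi/L$. Let $Y,Y_1,Y_2,\dots$ be independent complex random variables with density $\varphi/\pi$, so that
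$$\mathbb E|Y|^2=1/L .$$

The density of $S=\sum_j a_jY_j$ is the continuous function $g_a(w)=\pi^{-n}\int_{wa+a^\perp}e^{-c\|z\|_p^p}\,dz$. Integration over level sets shows that $\int_{a^\perp}e^{-c\|z\|_p^p}dz$ equals $\operatorname{vol}(B_p^n\cap a^\perp)$ times a constant independent of $a$. Taking $a=e_1$ fixes the normalization:
$$
A(a)=\pi g_a(0). \tag{2}
$$
In particular, zero coordinates of $a$ may be discarded.

A convolution of radially nonincreasing densities is radially nonincreasing. Indeed, this is clear for indicators of centred discs, and the general case is a mixture of these. So the density of every nonzero weighted sum of the $Y_j$ is radially nonincreasing, and is largest at $0$.

For $a_1,a_2>0$, the density of $a_1Y_1+a_2Y_2$ at $0$, multiplied by $\pi$, is
$$
\frac1{\pi a_1^2a_2^2}\int e^{-c(a_1^{-p}+a_2^{-p})|z|^p}dz=(a_1^p+a_2^p)^{-2/p}. \tag{3}
$$
This gives $A(a^{(2)})=2^{1-x}$.

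## 3. Proof of Theorem A

**Lemma 1.** *Let $n\ge2$ and $a_1,\dots,a_n>0$. Put $S=\sum_j a_jY_j$ and $T_j=S-a_jY_j$. Then*
$$
\sum_{j=1}^n\mathbb P\big(|T_j|<a_j|Y_j|\big)=1 .
$$

*Proof.* Since $T_j$ has a bounded density, $\sup_z\mathbb E|z+T_j|^{-1}<\infty$. So $a_jY_j/S$ is integrable. For $|t|\ne r$, Cauchy's formula gives
$$
\frac1{2\pi}\int_0^{2\pi}\frac{re^{i\theta}}{re^{i\theta}+t}\,d\theta=\frac1{2\pi i}\oint_{|z|=r}\frac{dz}{z+t}=\mathbf 1_{\{|t|<r\}} .
$$
Averaging over the argument of $Y_j$, we get $\mathbb E[a_jY_j/S]=\mathbb P(|T_j|<a_j|Y_j|)$. Now sum over $j$. ∎

**The lower bound.** By (2), the density of $Y_1+\dots+Y_n$ is at most $A(a^{(n)})/(\pi n)$. Lemma 1 with $n+1$ equal weights gives
$$
\frac1{n+1}=\mathbb P\big(|Y_1+\dots+Y_n|<|Y_{n+1}|\big)\le\frac{A(a^{(n)})}{\pi n}\cdot\pi\,\mathbb E|Y|^2=\frac{A(a^{(n)})}{nL}.
$$

**The upper bound.** Suppose that $n\ge2$ and all $a_j>0$. The function
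$$
m(r)=\frac{\mathbb P(|Y|>r)}{\varphi(r)}=\int_0^\infty \exp\Big(-c\big[(r^2+v)^{p/2}-(r^2)^{p/2}\big]\Big)\,dv
$$
is strictly decreasing, because $u\mapsto u^{p/2}$ is strictly convex. Also
$$\mathbb E\,m(|Y|)=\frac1\pi\int\mathbb P(|Y|>|z|)\,dz=\mathbb E|Y|^2=\frac1L.$$

Let $f_j$ be the density of $T_j$, so that $\mathbb E f_j(a_jY)=g_a(0)=A(a)/\pi$. The variable $f_j(a_jY)$ is a nonincreasing, nonconstant function of $|Y|$. By Chebyshev's inequality for monotone functions, its covariance with $m(|Y|)$ is strictly positive. Therefore
$$
\mathbb P\big(|T_j|<a_j|Y_j|\big)=a_j^2\int f_j(a_jz)\,\mathbb P(|Y|>|z|)\,dz
=\pi a_j^2\,\mathbb E\big[f_j(a_jY)\,m(|Y|)\big]>a_j^2\,\frac{A(a)}L .
$$
Summing over $j$ and using Lemma 1 gives $A(a)<L$.

Taking $a=a^{(2)}$ yields $L>2^{1-x}>1=A(e_1)$. This covers the remaining case of a single nonzero coordinate. Thus (1) holds, and the limit formula follows.

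**The thresholds.** For $u\ge1$ we have $0<(\log\Gamma)''(u)=\sum_{k\ge0}(u+k)^{-2}\le\pi^2/6$. So the second difference
$$\log(2/L)=\log\Gamma(1+2x)-2\log\Gamma(1+x)+\log\Gamma(1)$$
lies between $0$ and $\pi^2x^2/6$. In particular $L\le2$. By (1) and $\log(1+1/n)<1/n$,
$$
\log\frac{A(a^{(n)})}{A(a^{(2)})}>x\log 2-\frac{\pi^2x^2}{6}-\frac1n=\frac1p\Big(2\log2-\frac{2\pi^2}{3p}\Big)-\frac1n .
$$
The bracket exceeds $1/2$ for $p\ge8$ and exceeds $1$ for $p\ge18$. This proves Theorem A. ∎

**Remark.** One also gets an explicit threshold for every $p>2$. The Beta integral gives
$$
\frac{2^{1-x}}L=\frac1\pi\int_0^\pi(1+\cos\theta)^x\,d\theta<1-\frac{x(1-x)}4 .
$$
For the inequality, expand by the binomial series: the odd terms integrate to zero, and $\binom x{2k}<0$ for $k\ge1$. By (1), it follows that $A(a^{(n)})>A(a^{(2)})$ whenever $n+1\ge2p^2/(p-2)$.

## 4. Proof of Theorem B

As in [ENT, JK], we first show that a competitor must be close to $a^{(2)}$, and then rule it out locally. The first step rests on the following estimate.

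**Lemma 2.** *Let $a$ be a unit vector with $n\geq3$ positive coordinates. Partition the indices into nonempty sets $I_1,I_2,I_3$, and let $\sigma_k=(\sum_{j\in I_k}a_j^2)^{1/2}$. Then*
$$
2-A(a)\ge\frac{\pi A(a)^3}{16n}\,\sigma_1^2\sigma_2\sigma_3 .
$$

We use the passage to $\mathbb R^4$ familiar from [Br, GTW, JK]. Let $\xi,\xi_1,\xi_2,\dots$ be independent and uniform on the unit sphere of $\mathbb R^4=\mathbb C^2$. We need three elementary facts.

* **(a)** Newton's shell theorem: $\mathbb E|v+r\xi|^{-2}=\max(|v|,r)^{-2}$ for $v\in\mathbb R^4$ and $r>0$.
* **(b)** Archimedes' theorem: the first complex coordinate of $\xi$ is uniform on the unit disc.
* **(c)** For $u,v>0$, the density of $u\xi_1+v\xi_2$ at a point of norm $w>0$ is
$$K(u,v,w)=\frac{2\Delta}{\pi^3(uvw)^2}.$$
Here $\Delta$ is the area of the triangle with sides $u,v,w$, and $\Delta=0$ if there is no such triangle.

To check (c), note that the angle $\theta$ between $\xi_1$ and $-\xi_2$ has density $\frac2\pi\sin^2\theta$. So $w^2=u^2+v^2-2uv\cos\theta$ has density $\sin\theta/(\pi uv)$. The volume element of $\mathbb R^4$ is $\pi^2w^2\,d(w^2)$, and (c) follows. The kernel $K$ is symmetric, and $K(u,v,w)\le(\pi^3u^2vw)^{-1}$ because $2\Delta\le vw$.

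*Proof of Lemma 2.* For $b\in(0,\infty)^n$ put
$$
V=\sum_j b_j\xi_j,\qquad V_j=V-b_j\xi_j,\qquad t_j=|V_j|^2/b_j^2,\qquad \Phi(b)=\mathbb E|V|^{-2}.
$$

*Step 1: two identities.* Divide the identity $\sum_j|V_j|^2=(n-2)|V|^2+|b|^2$ by $|V|^2$ and take expectations. By (a), $\mathbb E\big[|V_j|^2/|V|^2\big]=\mathbb E\min(1,t_j)$. Hence
$$
2-|b|^2\Phi(b)=\sum_j\mathbb E(1-t_j)_+ . \tag{4}
$$
In particular $\Phi(b)\le2/|b|^2$, for any number of summands.

By (a) again, $\Phi(b)=\mathbb E\max(|V_j|,b_j)^{-2}$. Since $n\ge3$, the variable $|V_j|$ has no atoms. So $\Phi$ is $C^1$, with $\partial_j\Phi=-2b_j^{-3}\,\mathbb P(t_j<1)$. As $\Phi$ is homogeneous of degree $-2$, Euler's relation gives
$$
\Phi(b)=\sum_j b_j^{-2}\,\mathbb P(t_j<1). \tag{5}
$$

*Step 2: a density bound.* Let $\beta_k=(\sum_{i\in I_k}b_i^2)^{1/2}$. Fix $j$ and $0<t<1$. Let $U_1,U_2,U_3$ be the partial sums of $V$ over $I_1,I_2,I_3$, with $b_j$ replaced by $\sqrt t\,b_j$. This replacement changes only one $\beta_k$, multiplying it by a factor of at least $\sqrt t$.

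Apply (c) to the two blocks not containing $j$, conditionally on their lengths. By rotation invariance and the symmetry of $K$, the density of $V_j$ at a point of norm $\sqrt t\,b_j$ equals
$$
\mathbb E\,K(|U_1|,|U_2|,|U_3|)\le\pi^{-3}\,\mathbb E|U_1|^{-2}\;\mathbb E|U_2|^{-1}\;\mathbb E|U_3|^{-1}\le\frac4{\pi^3\,t\,\beta_1^2\beta_2\beta_3}.
$$
The last step uses $\mathbb E|U_k|^{-1}\le(\mathbb E|U_k|^{-2})^{1/2}$ and the bound following (4) for each block.

The density of $t_j$ at $t$ is $\pi^2b_j^4t$ times this density of $V_j$. So on $(0,1)$ it is at most $Mb_j^4$, where $M=4/(\pi\beta_1^2\beta_2\beta_3)$. Consequently
$$
\mathbb E(1-t_j)_+\ge\int_0^\infty\big(\mathbb P(t_j<1)-Mb_j^4u\big)_+\,du=\frac{\mathbb P(t_j<1)^2}{2Mb_j^4}.
$$
By (4), (5) and Cauchy–Schwarz, $2-|b|^2\Phi(b)\ge\Phi(b)^2/(2Mn)$. Equivalently,
$$
\frac2{|b|^2}-\Phi(b)\ge\frac\pi{8n}\,\frac{\Phi(b)^2}{Q},\qquad
Q=\frac{|b|^2}{\beta_1^2\beta_2\beta_3}=\frac1{\beta_2\beta_3}+\frac{\beta_2}{\beta_1^2\beta_3}+\frac{\beta_3}{\beta_1^2\beta_2}. \tag{6}
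$$

*Step 3: averaging.* Let $R,R_1,\dots,R_n$ have density $-r^2\varphi'(r)$ on $(0,\infty)$, and be independent of each other and of the spherical vectors. Then
$$\mathbb E\big[R^{-2}\mathbf 1_{\{R>r\}}\big]=\varphi(r),\qquad \mathbb ER^{-2}=1,\qquad \mathbb ER^2=2/L.$$

By (b), the first complex coordinate of a rotation invariant, almost surely nonzero vector $Z\in\mathbb R^4$ has density $z\mapsto\pi^{-1}\mathbb E\big[|Z|^{-2}\mathbf 1_{\{|Z|>|z|\}}\big]$. For $Z=R\xi$ this density is $\varphi/\pi$. For $Z=\sum_j a_jR_j\xi_j$ it is therefore $g_a$. Put $b_j=a_jR_j$ and let $z\to0$. By (2), we obtain $\mathbb E\Phi(b)=A(a)$.

Jensen's inequality and $A(a)<L\le2$ give
$$
\mathbb E|b|^{-2}\le1,\qquad \mathbb E\beta_k^{-2}\le\sigma_k^{-2},\qquad \mathbb E\beta_k^{-1}\le\sigma_k^{-1},\qquad \mathbb E\beta_k\le\sigma_k\sqrt{2/L}\le\frac{2\sigma_k}{A(a)}.
$$
The $\beta_k$ are independent and $\sum_k\sigma_k^2=1$, so $\mathbb EQ\le2/\big(A(a)\,\sigma_1^2\sigma_2\sigma_3\big)$. The lemma follows by taking expectations in (6) and using $\mathbb E[\Phi^2/Q]\ge(\mathbb E\Phi)^2/\mathbb EQ$. ∎

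*Proof of Theorem B.* If $a$ has at most two nonzero coordinates, the claim and its equality case follow from (3) and the power mean inequality.

Otherwise discard the zero coordinates, so that $n\ge3$ and $p\ge750n\ge2250$. Suppose, for a contradiction, that $A(a)\ge2^{1-x}$. Put
$$s=\Big(\sum_{j\ge3}a_j^2\Big)^{1/2}>0 .$$

*Step 1: $s$ is small.* We have $2-A(a)\le2x\log2<3/p$, so $A(a)>1.99$. Convolution with a probability density does not increase the supremum of a density. Hence $A(a)\le a_1^{-2}$, and so $1-a_1^2>0.49$.

Let $I_k$ consist of the indices congruent to $k$ modulo $3$. Since the $a_j$ are nonincreasing, $3\sigma_k^2\ge\sum_{j\ge k}a_j^2$. Together with Lemma 2, this gives
$$
\frac{0.7\,s}9\le\sigma_1^2\sigma_2\sigma_3\le\frac{16n}{\pi\,(1.99)^3}\cdot\frac3p<\frac{2n}p\le\frac1{375}.
$$
Hence $\sqrt2\,s<1/20$.

*Step 2: a translation estimate.* Let $\psi=\varphi/\|\varphi\|_2$, where $\|\varphi\|_2^2=\pi2^{-x}$. For $h\ge0$ put $\omega(h)=\|\psi(\cdot+h)-\psi\|_2$. Then $\omega(h)^2=2-2(\psi*\psi)(h)$ is nondecreasing, and $\omega(2h)\le2\omega(h)$ by the triangle inequality. We claim that
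$$
\omega(h)\ge4h\qquad(0<h\le1/20). \tag{7}
$$

For such $h$, we have $\varphi\ge0.9$ on the rectangle $|\operatorname{Re}z|\le h/2$, $|\operatorname{Im}z|\le0.9$. Since $\varphi\le1$,
$$
(\varphi*\varphi)(h)\le\int\min\{\varphi(z+\tfrac h2),\varphi(z-\tfrac h2)\}\,dz=\int_{|\operatorname{Re}z|>h/2}\varphi\le\pi-1.62\,h\le\pi\Big(1-\frac h2\Big).
$$
Using $2^x\le1+x$, we get $\omega(h)^2\ge2-2^x(2-h)\ge h-2x$.

If $1/40\le h\le1/20$, then $h-16h^2\ge1/200\ge2x$, so (7) holds. The inequality $\omega(h/2)\ge\omega(h)/2$ extends (7) to all smaller $h$.

*Step 3: the contradiction.* Let $W=\sum_{j\ge3}a_jY_j$ and $\psi_i=a_i^{-1}\psi(\cdot/a_i)$ for $i=1,2$. Then $\|\psi_i\|_2=1$, and (2) reads
$$
A(a)=\frac{2^{-x}}{a_1a_2}\,\mathbb E\,(\psi_1*\psi_2)(W).
$$
So our assumption says that $2a_1a_2\le\mathbb E(\psi_1*\psi_2)(W)$. By evenness, Cauchy–Schwarz and the parallelogram law,
$$
(\psi_1*\psi_2)(w)^2=\Big\langle\psi_1,\frac{\psi_2(\cdot+w)+\psi_2(\cdot-w)}2\Big\rangle^2\le1-\frac14\,\omega\Big(\frac{2|w|}{a_2}\Big)^2 .
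$$

By (1) and $L\le2$, the density of $W$ is at most $2/(\pi s^2)$. Hence $\mathbb P(|W|\ge s/2)\ge1/2$. On this event $2|W|/a_2\ge\sqrt2\,s$, because $a_2\le1/\sqrt2$. Jensen's inequality and (7) now give
$$
4a_1^2a_2^2\le1-\tfrac18\,\omega(\sqrt2\,s)^2\le1-4s^2. \tag{8}
$$

On the other hand, $g_a(0)$ is at most the maximum of the density of $a_1Y_1+a_2Y_2$. So (3) gives $2^{1-x}\le A(a)\le(a_1^p+a_2^p)^{-2/p}$. Since $p\ge4$, the power mean inequality yields $a_1^4+a_2^4\le1/2$. Therefore
$$
4a_1^2a_2^2=2(1-s^2)^2-2(a_1^4+a_2^4)\ge1-4s^2+2s^4 .
$$
This contradicts (8), since $s>0$. ∎

## References

[Ba] K. Ball, *Cube slicing in $\mathbb R^n$*, Proc. Amer. Math. Soc. 97 (1986), 465–473.

[Be] O. Bernardi, *(Very) short proof of Rayleigh's Theorem (and extensions)*, arXiv:1007.4870.

[BE] S. Brazitikos and A. Eskenazis, *The dimension-free threshold for maximal sections of $\ell_p$*, arXiv:2611.07619.

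[Br] P. Brzezinski, *Volume estimates for sections of certain convex bodies*, Math. Nachr. 286 (2013), 1726–1743.

[ENT] A. Eskenazis, P. Nayar and T. Tkocz, *Resilience of cube slicing in $\ell_p$*, arXiv:2211.01986.

[GTW] N. Glover, T. Tkocz and K. Wyczesany, *Stability of polydisc slicing*, arXiv:2303.16896.

[JK] J. Jakimiuk and H. König, *Maximal sections of the unit ball of $\ell_p^n(\mathbb C)$ for $p>2$*, arXiv:2402.12552.

[Kl] J. C. Kluyver, *A local probability problem*, Proc. Kon. Akad. Wetensch. Amsterdam 8 (1906), 341–350.

[MP] M. Meyer and A. Pajor, *Sections of the unit ball of $\ell_p^n$*, J. Funct. Anal. 80 (1988), 109–123.

[OP] K. Oleszkiewicz and A. Pełczyński, *Polydisc slicing in $\mathbb C^n$*, Studia Math. 142 (2000), 281–294.

[TT1] C. Tang and T. Tkocz, *Szarek and Ball made simple*, arXiv:2610.28384.

[TT2] C. Tang and T. Tkocz, *Cube slicing from within*, arXiv:2612.16009.
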